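\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal L_\e}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\intrp}{\int_0^\infty}

\title{From transient elastic linkages to friction:\\ all values of the memory parameter and the optimal rate\\ for a fourth order equation with delay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the fourth order equation with delay introduced by Mili\v{s}i\'c and Souplet for a filament bound to a substrate by transient elastic linkages. They proved well-posedness and convergence to equilibrium for decreasing kernels, when the memory time $\e$ is small in terms of the past data. We first remove the smallness condition. For every $\e>0$ the underlying minimization problem has a global solution, and each such solution converges to a steady state. Uniqueness for all data holds exactly below an explicit threshold $\e_*$. We next remove the monotonicity and the regularity of the kernel. For bounded kernels with a finite first moment, the problem is well posed for $\e<\e_*$, and solutions converge to steady states for $\e$ below a bound which does not depend on the data. Periodic solutions show that this bound cannot be replaced by $\e_*$. Finally, as $\e\to0$, we prove convergence to the parabolic problem in $C([0,T];H^2)$, with an explicit rate at positive times. If the limiting solution tends to a stable state, the error estimate is uniform in time and its order is optimal.
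\end{abstract}

\section{Introduction}

In the lamellipodium model of Oelz and Schmeiser \cite{OS}, a filament is pulled towards its earlier positions by elastic linkages which keep forming and breaking. When their lifetime $\e$ tends to zero, this delayed force formally becomes a friction. The limit has been justified for a single adhesion point \cite{MO1}, for a delayed heat equation \cite{MO2} and for delayed harmonic maps \cite{Mi}. For a single point under a given load, expansions with error estimates are obtained in \cite{AM} under higher moment conditions. Finite dimensional constrained problems with decreasing kernels are treated in \cite{BMP}.

The fourth order case was first handled by Mili\v{s}i\'c and Souplet \cite{MS}, with the inextensibility constraint replaced by a double-well potential. Their results are, to our knowledge, the best available for this equation. They need a kernel which decreases with age, and a value of $\e$ which shrinks as the data grow, and they give no rate as $\e\to0$. Our purpose is to find out which of these restrictions are necessary, and to determine the rate.

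\subsection{The model}
Let $I=(0,L)$, $H=L^2(I)$ and $V=H^2(I)$. Primes denote derivatives in $s\in I$ and dots denote derivatives in time. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the scalar product and norm of $H$, and $\|v\|_V^2=\|v\|^2+\|v''\|^2$. With $F(x)=(x^2-1)^2$, the elastic energy and its differential $A:V\to V^*$ are
$$E(w)=\int_I\Bigl(\frac12w''^2+F(w')\Bigr)ds,\qquad \langle Aw,v\rangle=(w'',v'')+(F'(w'),v').$$
The position $z(t)$ equals a given $z_p(t)$ for $t<0$. For $t>0$ it is determined in \cite{MS} by the principle
\begin{equation}\label{var}
z(t)\in\operatorname*{argmin}_{w\in V}\cE_t(w),\qquad
\cE_t(w)=E(w)+\frac1{2\e}\int_I\intrp\bigl(w(s)-z(s,t-\e a)\bigr)^2\rho(s,a)\,da\,ds.
\end{equation}
Its Euler--Lagrange equation is
\begin{equation}\label{eq}
\cL z(t)+Az(t)=0\ \text{ in }V^*,\qquad \cL z(t)=\frac1\e\intrp\bigl(z(t)-z(t-\e a)\bigr)\rho(\cdot,a)\,da.
\end{equation}
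This means $\cL z+z''''-(F'(z'))'=0$ in $I$, with $z''=z'''-F'(z')=0$ on $\partial I$.

A \emph{solution} is a function which equals $z_p$ for $t<0$, lies in $L^\infty(0,T;V)$ for all $T$, and satisfies \eqref{eq} for a.e.\ $t>0$. It is \emph{variational} if \eqref{var} holds for a.e.\ $t>0$.

\subsection{Assumptions and notation}
Throughout, $\rho$ is measurable, and
\begin{equation}\label{H}
0\le\rho(s,a)\le\bar\rho(a),\quad \bar\rho\in L^\infty(0,\infty),\quad \intrp a\bar\rho\,da<\infty,\quad \mu(s):=\intrp\rho(s,a)\,da\ge\mu_{\min}>0,
\end{equation}
\begin{equation}\label{P0}
z_p\in L^\infty(I\times(-\infty,0)).
\end{equation}
The following two conditions are assumed only where stated:
\begin{equation}\label{M}
a\mapsto\rho(s,a)\ \text{ is nonincreasing and absolutely continuous, for a.e. }s\in I,
\end{equation}
\begin{equation}\label{P1}
z_p:(-\infty,0]\to H\ \text{ is Lipschitz continuous, and }\phi:=z_p(0)\in V.
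\end{equation}
The hypotheses of \cite{MS} imply \eqref{H}--\eqref{P1}. They also include $H^2$ regularity of $\rho$ in $s$, a moment of order $3/2$, and $z_p\in W^{1,\infty}(-\infty,0;V)$.

As in \cite{MS}, let
$$\varphi(s,a)=\int_a^\infty\rho(s,b)\,db,\quad \mu_1(s)=\intrp\varphi(s,a)\,da,\quad \kappa_\e=\int_I\intrp z_p(s,-\e a)\varphi(s,a)\,da\,ds,$$
and let $\bar\varphi(a)=\int_a^\infty\bar\rho$. Since $\intrp\rho\varphi\,da=\mu^2/2$, we have $\inf\mu_1>0$. The threshold and the rate in our results are
\begin{equation}\label{estar}
\frac1{\e_*}=\max_{v\in V\setminus\{0\}}\frac{4\|v'\|^2-\|v''\|^2}{(\mu v,v)},\qquad \omega(\e)=\intrp a\min(1,\e a)\,\bar\rho(a)\,da.
\end{equation}
The maximum is positive (take $v=s$). By interpolation and compactness it is attained, at some $v_*$. We have $\omega(\e)\to0$ as $\e\to0$, and $\omega(\e)=O(\e^\alpha)$ if $\int a^{1+\alpha}\bar\rho<\infty$ with $0<\alpha\le1$. Also,
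\begin{equation}\label{om}
\e\le C\omega(\e),\qquad \tfrac12\omega(\e)\le\intrp\bar\varphi(a)\min(1,\e a)\,da\le\omega(\e),\qquad 0<\e\le1.
\end{equation}

For a kernel $k$ we write $k*u(t)=\intrp k(\cdot,a)u(t-\e a)\,da$. Then
\begin{equation}\label{conv}
\cL u=\e^{-1}(\mu u-\rho*u)=\partial_t(\varphi*u).
\end{equation}
If $|k(s,a)|\le\bar k(a)$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{CS}
\|k*u(t)\|\le\e^{-1/2}\|\bar k\|_{L^2(0,\infty)}\|u\|_{L^2(-\infty,t;H)}.
\end{equation}
Finally, we set $\chi_0(t)=\min(t_+,1)$ and
$$\|h\|_{Y(t_1,t_2)}=\|h\|_{L^2(t_1,t_2;H)}+\e^{1/2}\sup_{t_1\le t\le t_2}\|h(t)\|.$$

\subsection{Steady states and limiting problem}
A steady state is a solution $Z\in V$ of $AZ=0$. The only result we take from \cite{MS} is that \emph{there are finitely many steady states up to additive constants} \cite[Proposition~1.1]{MS}. Those with $Z'\equiv\pm1$ are the minimizers of $E$. Testing $AZ=0$ with $Z-s$ gives $\|Z''\|^2+4\int_IZ'(Z'+1)(Z'-1)^2ds=0$, so that
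\begin{equation}\label{pos}
AZ=0\ \text{ and }\ Z'>0\quad\Longrightarrow\quad Z'\equiv1.
\end{equation}
The limiting problem is
\begin{equation}\label{lim}
\mu_1\dot z_0+Az_0=0\quad(t>0),\qquad z_0(0)=\phi.
\end{equation}
As $\mu_1$ is merely measurable, we prove the following classical type of statement in the appendix.

\begin{prop}\label{p:lim}
For $\phi\in V$, problem \eqref{lim} has a unique solution $z_0\in C_b([0,\infty);V)$ with $\dot z_0\in L^2(0,\infty;H)$. It satisfies $\frac d{dt}E(z_0)=-(\mu_1\dot z_0,\dot z_0)$ and
\begin{equation}\label{reg0}
\|\dot z_0\|^2_{L^2(0,\infty;H)}+\|\chi_0\dot z_0\|^2_{H^1(0,\infty;H)}\le CE(\phi),
\end{equation}
where $C$ depends only on $\rho$, $L$ and an upper bound for $E(\phi)$.
\end{prop}

\subsection{Main results}
The first theorem does not require any monotonicity or regularity of the kernel.

\begin{thm}\label{t1}
Assume \eqref{H} and \eqref{P0}.
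\begin{itemize}
\item[(i)] For every $\e\in(0,\e_*)$ there is a unique solution $z_\e$. It is variational and belongs to $C([0,\infty);V)$.
\item[(ii)] Under \eqref{P1}, the map $\e\mapsto z_\e$ is locally Lipschitz from $(0,\e_*)$ into $C([0,T];V)$, for every $T>0$.
\item[(iii)] There is $\e_0\in(0,\e_*)$, depending only on $\rho$ and $L$, such that for $\e\le\e_0$ the solution $z_\e(t)$ converges in $V$, as $t\to\infty$, to a steady state $Z_\e$ with $(Z_\e,\mu_1)=\kappa_\e$.
\item[(iv)] Under \eqref{P1}, the sets $\{\e:Z_\e'\equiv1\}$ and $\{\e:Z_\e'\equiv-1\}$ are relatively open in $(0,\e_0]$.
\end{itemize}
\end{thm}

For monotone kernels, in particular for all those of \cite{MS}, we cover the whole range of $\e$.

\begin{thm}\label{t2}
Assume \eqref{H}, \eqref{P0} and \eqref{M}.
\begin{itemize}
\item[(i)] For every $\e>0$ there exists a variational solution.
\item[(ii)] For every $\e>0$ and every variational solution $z$, there is a steady state $Z$ with $(Z,\mu_1)=\kappa_\e$ such that
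$$\lim_{T\to\infty}\|z-Z\|_{L^\infty(T,\infty;V)}=0.$$
\item[(iii)] Uniqueness holds for all past data if and only if $\e<\e_*$. For each $\e\ge\e_*$ there are at least two variational solutions with $z_p\equiv0$.
\item[(iv)] Theorem~\ref{t1}(iv) holds with $(0,\e_*)$ in place of $(0,\e_0]$.
\end{itemize}
\end{thm}

The third theorem concerns the friction limit, again for general kernels.

\begin{thm}\label{t3}
Assume \eqref{H}, \eqref{P0} and \eqref{P1}, and let $0<\e\le\e_0$. The constants below do not depend on $\e$ or $t$.
\begin{itemize}
\item[(i)] For each $T>0$, $z_\e\to z_0$ in $C([0,T];V)$ as $\e\to0$. Moreover, for $0<t\le T$,
$$\|z_\e-z_0\|_{L^2(0,T;H)}+t\,\|z_\e(t)-z_0(t)\|_V\le C_T\,\omega(\e),\qquad \|z_\e(t)-z_0(t)\|\le C_T\,\omega(\e)^{1/2}.$$
\item[(ii)] Suppose that $z_0'(t)\to1$ (resp.\ $-1$) in $H^1(I)$ as $t\to\infty$. Then
\begin{equation}\label{unif}
\|z_\e(t)-z_0(t)\|_V\le C\,(1+t^{-1})\,\omega(\e)\qquad\text{for all }t>0.
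\end{equation}
In particular $z_\e\to z_0$ in $L^\infty(0,\infty;V)$, and $Z_\e'\equiv1$ (resp.\ $-1$) for small $\e$.
\end{itemize}
\end{thm}

The next proposition shows that the main remaining restrictions are needed.

\begin{prop}\label{p:sharp}\hspace{1em}
\begin{itemize}
\item[(i)] For each $\alpha\in(0,1)$ there is a smooth, compactly supported kernel $\rho=\rho(a)$ such that, for every $\e\in[\alpha\e_*,\e_*)$, there is a nonstationary periodic solution in $W^{1,\infty}(\R;V)$.
\item[(ii)] For $\rho=\mathbf 1_{(0,1)}(a)$ and every $\e>\e_*$ there is a nonstationary periodic variational solution. Thus absolute continuity cannot be dropped from \eqref{M}.
\item[(iii)] For every kernel $\rho=\bar\rho(a)$ satisfying \eqref{H}, there are past data as in Theorem~\ref{t3}(ii) and $c>0$ such that $\lim_{t\to\infty}\|z_\e(t)-z_0(t)\|\ge c\,\omega(\e)$ for all $\e\le\e_0$.
\item[(iv)] For $\rho=\exp(-a)$ there are past data satisfying \eqref{P0} and \eqref{P1} such that $z_0\equiv0$ and $\inf_{0<\e<\e_*}\|Z_\e'\|>0$. Thus \eqref{unif} can fail without the assumption on $z_0$.
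\end{itemize}
\end{prop}

\begin{rem}
(i) Theorem~1 of \cite{MS} holds for $\e\le c\bar R^{-4}$, where $\bar R$ measures the size of $z_p$, and gives $1/4$-H\"older dependence on $\e$. Theorem~2 of \cite{MS} gives strong convergence in $C([0,T];C^1(\bar I))$. Convergence in $L^2(0,T;V)$ and the property $Z_\e'\equiv\pm1$ are obtained there under the further condition $\iint\rho^2/|\partial_a\rho|<\infty$, which we do not need.

(ii) For $\e\le\e_*$ every solution is variational. For $\e>\e_*$ we make no claim about solutions of \eqref{eq} which violate \eqref{var}. For non-monotone kernels, we do not determine the best $\e_0$, and we do not treat $\e\ge\e_*$.
\end{rem}

\subsection{Organisation and main ideas of the proofs}
In Sections~\ref{s:res} and \ref{s:ex} we invert the whole nonlinear elliptic part of \eqref{eq}. It is strongly monotone when $\e<\e_*$, so the size of the data plays no role.

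For non-monotone kernels the energy \eqref{var} need not decrease. In Section~\ref{s:en} we test the equation with the derivative of an exponential average of $z$. This is a multiplier of the type used in absolute stability theory, see Zames and Falb \cite{ZF}. One such multiplier works for all $s\in I$ at once, under the first moment condition alone. Section~\ref{s:long} combines the resulting estimate with the conserved quantity discovered in \cite{MS}.

Section~\ref{s:mon} deals with arbitrary $\e$, for which minimizers can jump. Existence is obtained by adapting the argument of Bressan, Cellina and Colombo \cite{BCC} for nonconvex differential inclusions. The energy identity of \cite{MS} extends to these solutions by convex duality, and gives convergence in time average. The delicate point is to exclude ever shorter excursions away from the limit. We show that they would produce, for each $N$, a family of $N$ minimizers of one elliptic problem at mutual distances at least $cN^{-1/2}$. An analyticity argument rules this out.

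Sections~\ref{s:lin}--\ref{s:stab} contain the proof of Theorem~\ref{t3}. We use duality and time weights, as in error estimates for Galerkin methods with nonsmooth data \cite{LR}. The nonlinear boundary condition is handled by a dyadic decomposition in time. The examples are in Section~\ref{s:sharp}.

\section{Resolvent operator}\label{s:res}

We often use $\|v'\|^2\le C\|v\|\|v\|_V$ and the compact embedding $V\subset C^1(\bar I)$. Since $F''\ge-4$, there is $\lambda=\lambda(L)>0$ such that
\begin{equation}\label{semi}
\langle Au-Av,u-v\rangle\ge\|(u-v)''\|^2-4\|(u-v)'\|^2\ge\tfrac12\|u-v\|_V^2-\lambda\|u-v\|^2.
\end{equation}
The functional $E$ is weakly lower semicontinuous on $V$. Since its $F$-term is weakly sequentially continuous,
\begin{equation}\label{strong}
w_n\rightharpoonup w\text{ in }V\ \text{ and }\ \limsup E(w_n)\le E(w)\quad\Longrightarrow\quad w_n\to w\text{ in }V.
\end{equation}
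Define
$$Q(w)=(\mu w,w)+\e\bigl(\|w''\|^2-4\|w'\|^2\bigr),\qquad \Phi(w)=\tfrac12Q(w)+\e\int_Iw'^4ds,$$
so that $\Phi(w)=\frac12(\mu w,w)+\e(E(w)-L)$. For $g\in H$, let $\cK(g)=\{w\in V:D\Phi(w)=g\}$, and let $M(g)$ be the set of minimizers of $\Phi-(g,\cdot)$.

To a function $z$ we associate $g=\rho*z$ and $\bar z=g/\mu$. If $z$ is bounded on $I\times(-\infty,T)$ for all $T$, then $g\in C([0,\infty);H)$, by continuity of translations in $L^1_{loc}$. Expanding the square in \eqref{var}, we find
\begin{align}
\e\cE_t(w)&=\Phi(w)-(g(t),w)+\frac12\int_I\rho*z^2(t)\,ds+\e L,\label{E1}\\
\cE_t(w)&=E(w)+\frac1{2\e}\int_I\mu\,(w-\bar z(t))^2ds+\text{a nonnegative term independent of }w.\label{E2}
\end{align}
Thus \eqref{eq} reads $z(t)\in\cK(g(t))$, and \eqref{var} reads $z(t)\in M(g(t))$.

\begin{lem}\label{l:res}
(i) For all $\e>0$ we have $\emptyset\ne M(g)\subset\cK(g)$, and $\|w\|_V\le C(1+\|g\|)$ for $w\in\cK(g)$. If $(g_n)$ is bounded in $H$ and $w_n\in\cK(g_n)$, then $(w_n)$ is precompact in $V$. If moreover $g_n\to g$, its cluster points lie in $\cK(g)$, and they lie in $M(g)$ when $w_n\in M(g_n)$.

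(ii) If $\e\le\e_*$, then $\cK(g)=M(g)$ is a single point $Jg$, and $J:H\to V$ is continuous. If $\e<\e_*$, then
\begin{equation}\label{lip}
\|u-v\|_V\le C\|D\Phi(u)-D\Phi(v)\|_{V^*},\qquad u,v\in V.
\end{equation}
The constants are locally uniform in $\e$ in the respective ranges.
\end{lem}

\begin{lem}\label{l:pack}
Let $\e>0$ and $g\in H$. The largest number $n(r)$ of points of $\cK(g)$ with mutual $H$-distances at least $r$ satisfies $n(r)=o(r^{-2})$ as $r\to0$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:res}]
(i) Minimizers exist by the direct method. Testing $D\Phi(w)=g$ with $w$ and using $xF'(x)\ge-1$ gives the bound in $V$. The equation
\begin{equation}\label{ode}
\e w''''-\e F''(w')w''+\mu w=g
\end{equation}
then bounds $w$ in $H^4(I)$. The other claims follow by compactness and the continuity of $\Phi$ and $D\Phi$.

(ii) By \eqref{estar}, $Q(v)\ge(1-\e/\e_*)(\mu v,v)\ge0$. The quartic term of $\Phi$ is strictly convex along nonconstant directions, and $Q>0$ on nonzero constants. So $\Phi$ is strictly convex, and the continuity of $J$ follows from (i). By \eqref{semi}, we also have $Q(v)\ge\frac\e2\|v\|_V^2-\e\lambda\|v\|^2$. For $\e<\e_*$ the two lower bounds give $Q(v)\ge c\|v\|_V^2$. As $\langle D\Phi(u)-D\Phi(v),u-v\rangle\ge Q(u-v)$, we obtain \eqref{lip}.
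\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:pack}]
Let $U$ be the set of $(x,y)\in\R^2$ for which the solution $w_{x,y}$ of \eqref{ode} with Cauchy data $(w,w',w'',w''')(0)=(x,y,0,F'(y))$ exists on $[0,L]$. Consider the map from $H^4(I)$ to $H\times\R^4$ which sends $w$ to the left side of \eqref{ode} and to its Cauchy data. It is polynomial and injective. Its differential is everywhere invertible, because linear Cauchy problems are uniquely solvable. By the analytic inverse function theorem, $U$ is open and $(x,y)\mapsto w_{x,y}\in H^4(I)$ is analytic.

The set $\Sigma=\{(w(0),w'(0)):w\in\cK(g)\}$ is compact by Lemma~\ref{l:res}. It is the zero set in $U$ of the analytic function $w_{x,y}''(L)^2+\bigl(w_{x,y}'''(L)-F'(w'_{x,y}(L))\bigr)^2$. If $\Sigma$ had positive area, it would contain a connected component $U_0$ of $U$. Then $\overline{U_0}\subset\Sigma\subset U$, so $U_0=\overline{U_0}$ would be open and compact, which is impossible. Hence $\Sigma$ has zero area.

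The map $(x,y)\mapsto w_{x,y}$ is Lipschitz on the compact set $\Sigma$. For some $c>0$, the $cr$-neighbourhood of $\Sigma$ therefore contains $n(r)$ disjoint discs of radius $cr$. The area of this neighbourhood tends to $0$ with $r$.
\end{proof}

\section{Existence-uniqueness and Lipschitz continuity with respect to $\e$ (proof of Theorem~\ref{t1}(i), (ii))}\label{s:ex}

(i) By Lemma~\ref{l:res}, the problem is $z(t)=J(\rho*z(t))$, and all solutions are variational. For two functions with the same past, \eqref{lip} gives
$$\|J(\rho*z_1(t))-J(\rho*z_2(t))\|_V\le C\int_0^t\|z_1-z_2\|\,d\tau.$$
Some iterate of this map is thus a contraction of $L^\infty(0,T;V)$, for any given $T$. The fixed point is continuous on $[0,\infty)$ because $g$ is.

(ii) Let $\e,\tilde\e$ vary in a compact subset of $(0,\e_*)$. Lemma~\ref{l:res}(i) and Gronwall's lemma bound $z_\e$ in $L^\infty(0,T+1;V)$. For $0<h<1$, put $d(t)=\|z_\e(t+h)-z_\e(t)\|$. Then $d\le Ch$ on $(-\infty,-h)$ and $d\le C$ on $(-h,0)$. So, for $0\le t\le T$,
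$$d(t)\le C\intrp\bar\rho(a)d(t-\e a)\,da\le Ch+C\int_0^td(\tau)\,d\tau.$$
Hence $z_\e:[0,T]\to H$ is Lipschitz, uniformly in $\e$.

Now take $\Phi$ with parameter $\e$. For $0\le t\le T$,
$$D\Phi(z_\e(t))-D\Phi(z_{\tilde\e}(t))=(\tilde\e-\e)Az_{\tilde\e}(t)+\intrp\rho\,\bigl(z_\e(t-\e a)-z_{\tilde\e}(t-\tilde\e a)\bigr)da.$$
We have $\|z_{\tilde\e}(t-\e a)-z_{\tilde\e}(t-\tilde\e a)\|\le Ca|\e-\tilde\e|$, unless $a$ lies between $t/\e$ and $t/\tilde\e$. That interval has length at most $C|\e-\tilde\e|$. By \eqref{lip},
$$\|z_\e(t)-z_{\tilde\e}(t)\|_V\le C|\e-\tilde\e|+C\int_0^t\|z_\e-z_{\tilde\e}\|\,d\tau,$$
and Gronwall's lemma concludes the proof.\qed

\section{Energy estimates}\label{s:en}

In this section, constants depend only on $\rho$ and $L$. We start with two positivity properties of $\cL$.

\begin{lem}\label{l:mult}
There are $\theta,c_0,C>0$ with the following properties. Let $\e>0$ and let $u\in L^2(0,T;H)$, extended by $0$ for $t<0$.

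(i) The function $P_u(t)=\int_0^t(\cL u,u)\,d\tau$ is nonnegative, and
$$\int_{T-d}^T\|u\|^2dt\le C(d+\e)\sup_{[0,T]}P_u,\qquad d>0.$$

(ii) Let $v+\theta\e\dot v=u$, with $v=0$ for $t\le0$. Then, for $t\le T$,
\begin{equation}\label{mult}
\int_0^t(\cL u,\dot v)\,d\tau\ge c_0\int_0^t\|\dot v\|^2d\tau,\qquad \|\mu v(t)-\rho*u(t)\|\le C\e^{1/2}\|\dot v\|_{L^2(0,t;H)}.
\end{equation}
\end{lem}

From now on we fix
$$\e_0=\min\{1,\ \e_*/2,\ c_0/(2\lambda\theta)\}.$$

\begin{prop}\label{p:en}
Let $\e\le\e_0$ and $z=z_\e$, and let $\phi$ be any element of $V$. For $t\ge0$ define $w$ and $f$ by
\begin{equation}\label{f}
w+\theta\e\dot w=z,\quad w(0)=\phi,\qquad f(t)=\frac1\e\int_{t/\e}^\infty\rho(\cdot,a)\bigl(z_p(t-\e a)-\phi\bigr)da.
\end{equation}
Then
\begin{align}
E(w(t))+\frac{c_0}4\int_0^t\|\dot w\|^2d\tau&\le E(\phi)+\frac1{c_0}\int_0^t\|f\|^2d\tau,\label{en1}\\
E(z(t))+\frac c\e\|z(t)-w(t)\|^2&\le E(w(t))+C\int_0^t\|\dot w\|^2d\tau+C\e\|f(t)\|^2.\label{en2}
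\end{align}
Moreover $K=E(\phi)+\|f\|^2_{Y(0,\infty)}$ is finite, and for $t,t'\ge0$,
\begin{equation}\label{en3}
E(z(t))\le CK,\quad \|z(t)-\phi\|^2\le CK(t+\e),\quad \|z(t)-z(t')\|^2\le CK(|t-t'|+\e).
\end{equation}
\end{prop}

\begin{proof}[Proof of Lemma~\ref{l:mult}]
(i) By $2x(x-y)=x^2-y^2+(x-y)^2$ and \eqref{conv},
$$2P_u(t)=\int_I\varphi*u^2(t)\,ds+\frac1\e\int_0^t\!\int_I\intrp\rho\,|u(\tau)-u(\tau-\e a)|^2\,da\,ds\,d\tau.$$
Since $\rho$ and $\varphi$ are bounded,
$$\frac{\mu^2}2u(t)^2=\intrp\rho\varphi\,u(t)^2da\le C\intrp\rho\,|u(t)-u(t-\e a)|^2da+C\,\varphi*u^2(t).$$
It remains to integrate over $I\times(T-d,T)$.

(ii) By \eqref{conv},
$$\mu v-\rho*u=\e(\varphi-\theta\rho)*\dot v,\qquad \cL u=\varphi*\dot v+\theta(\mu\dot v-\rho*\dot v).$$
The first identity and \eqref{CS} give the second part of \eqref{mult}. For the first part, apply Plancherel's theorem to $\dot v(s,\cdot)\mathbf 1_{(0,t)}$ for each $s$. It is then enough to find $\theta$ and $c_0$ such that
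\begin{equation}\label{symb}
\intrp\varphi(s,a)\cos(a\xi)\,da+\theta\intrp\rho(s,a)(1-\cos(a\xi))\,da\ge c_0,\qquad s\in I,\ \xi\in\R.
\end{equation}
Set $c_0=\frac12\inf\mu_1$. The first integral is at least $\mu_1-\int\bar\varphi(1-\cos(a\xi))da$. By dominated convergence there is $\xi_0>0$ such that \eqref{symb} holds for $|\xi|\le\xi_0$ and all $\theta\ge0$.

Now let $|\xi|\ge\xi_0$. Fix $R\ge2\pi/\xi_0$ with $\bar\varphi(R)\le\mu_{\min}/4$, and $\beta\in(0,1)$ with $\beta R\|\bar\rho\|_\infty\le\mu_{\min}/4$. The set of $a\in(0,R)$ such that $\operatorname{dist}(a\xi,2\pi\mathbb Z)<\beta$ has measure at most $\beta R$. So the second integral in \eqref{symb} is at least $(1-\cos\beta)\mu_{\min}/2$. The first is at least $-\int\bar\varphi$, and a large $\theta$ gives \eqref{symb}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:en}]
Set $u=z-\phi$ and $v=w-\phi$ for $t\ge0$, and extend both by $0$. Then $\cL u+Az=f$ and $v+\theta\e\dot v=u$. As $z-w=\theta\e\dot w$, inequality \eqref{semi} gives
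$$\langle Az,\dot w\rangle\ge\langle Aw,\dot w\rangle-\lambda\theta\e\|\dot w\|^2\ge\frac d{dt}E(w)-\frac{c_0}2\|\dot w\|^2.$$
Testing the equation with $\dot w$ and using \eqref{mult} and Young's inequality, we get \eqref{en1}.

Next, $\mu(w-\bar z)=\mu v-\rho*u-\e f$, so \eqref{mult} yields
$$\e^{-1}\|w(t)-\bar z(t)\|^2\le C\int_0^t\|\dot w\|^2d\tau+C\e\|f(t)\|^2.$$
Together with $\cE_t(z(t))\le\cE_t(w(t))$ and \eqref{E2}, this proves \eqref{en2}. Finally, $\|f(t)\|$ is bounded by a multiple of $\bar\varphi(t/\e)$, so $K<\infty$. The bounds \eqref{en3} follow from \eqref{en1} and \eqref{en2}.
\end{proof}

\section{Uniform bounds and convergence as $t\to\infty$ (proof of Theorem~\ref{t1}(iii))}\label{s:long}

The following lemma holds for all $\e>0$ and will also serve for Theorem~\ref{t2}.

\begin{lem}\label{l:long}
Let $z$ be a solution such that, for a.e.\ $t,t'>0$,
\begin{equation}\label{ha}
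E(z(t))\le K,\qquad\|z(t)\|^2\le K(1+t),\qquad\|z(t)-z(t')\|^2\le K(1+|t-t'|).
\end{equation}

(i) The norm of $z$ in $L^\infty(0,\infty;V)$ is bounded in terms of $K$, $\rho$, $L$, $\|z_p\|_\infty$ and $\max(1,\e)$.

(ii) Suppose also that
\begin{equation}\label{hb}
\lim_{t\to\infty}\int_{t-1}^t\|z(\sigma)-z(\sigma-\tau)\|^2d\sigma=0\qquad\text{for each }\tau>0.
\end{equation}
Then there is a steady state $Z$ with $(Z,\mu_1)=\kappa_\e$ such that, as $t\to\infty$,
\begin{equation}\label{mean}
g(t)\to\mu Z\ \text{ in }H,\qquad\int_{t-1}^t\|z(\sigma)-Z\|\,d\sigma\to0.
\end{equation}
\end{lem}

\begin{proof}
(i) Testing \eqref{eq} with $1$ and using \eqref{conv}, we recover the conservation law $\int_I\varphi*z(t)\,ds=\kappa_\e$ of \cite{MS}. Hence
\begin{equation}\label{cons}
|(z(t),\mu_1)-\kappa_\e|\le\sqrt L\intrp\bar\varphi(a)\|z(t)-z(t-\e a)\|\,da.
\end{equation}
The bound on $E$ controls $z'$ in $H^1(I)$. By Poincar\'e's inequality, $\|z(t)\|\le C_K+C_1|(z(t),\mu_1)|$. Choose $R$ such that $C_1\sqrt L\int_R^\infty\bar\varphi\le1/4$, and let $B_T=\|z\|_{L^\infty(-\infty,T;H)}$. In \eqref{cons}, use \eqref{ha} and \eqref{P0} for $a\le R$, and the bound $2B_T$ for $a>R$. We get $B_T\le C+B_T/2$ with $C$ independent of $T$.

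(ii) Since $z$ is bounded and $\bar\rho\in L^1\cap L^\infty$, assumption \eqref{hb} implies
$$\int_{t-1}^t\|\cL z\|\,d\sigma\to0,\qquad\|g(t)-g(t-\tau)\|\to0\quad\text{for each }\tau>0.$$
As $\mu(z-\bar z)=\e\cL z$, dominated convergence gives
\begin{equation}\label{slow}
\int_{t-R}^t\bigl(\|\cL z(\sigma)\|+\|z(\sigma)-\bar z(t)\|\bigr)d\sigma\to0\qquad\text{for each }R>0.
\end{equation}
So we can choose $\sigma_t\in(t-1,t)$, at which \eqref{eq} holds, with $Az(\sigma_t)\to0$ and $z(\sigma_t)-\bar z(t)\to0$ in $H$. The family $z(\sigma_t)$ is precompact in $V$ by Lemma~\ref{l:res}(i). Thus every sequence $\bar z(t_n)$ with $t_n\to\infty$ has a subsequence converging in $H$ to a steady state.

By \eqref{slow} and the conservation law, $(\bar z(t),\mu_1)\to\kappa_\e$. Only finitely many steady states satisfy $(Z,\mu_1)=\kappa_\e$. The continuous curve $\bar z$ therefore converges to one of them, and \eqref{mean} follows from \eqref{slow}.
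\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}(iii)]
Apply Proposition~\ref{p:en} with $\phi=0$. Then \eqref{en3} gives \eqref{ha}. Since $z=w+\theta\e\dot w$ with $\dot w\in L^2(0,\infty;H)$, \eqref{hb} holds too. By Lemmas~\ref{l:long} and \ref{l:res}(ii), $z(t)=Jg(t)\to J(\mu Z)=Z$ in $V$.
\end{proof}

\section{Monotone kernels and arbitrary $\e$ (proof of Theorem~\ref{t2}(i)--(iii))}\label{s:mon}

Here \eqref{M} holds, $\e$ is fixed, and constants may depend on $\e$ and on the data. Put $\nu=-\partial_a\rho\ge0$ and $\rho_0=\rho(\cdot,0)=\intrp\nu\,da$. For any $a_0,R>0$ we have $\mu_{\min}\le a_0\|\bar\rho\|_\infty+R\rho(s,a_0)+\bar\varphi(R)$. Hence there is $a_0>0$ such that
\begin{equation}\label{a0}
\rho_0(s)\ge\rho(s,a_0)\ge c>0.
\end{equation}
In particular $[u,v]=(\rho_0u,v)$ defines an equivalent norm $|\cdot|_0$ on $H$. If $u$ is bounded on $I\times(-\infty,T)$, then $\rho*u$ is Lipschitz in time, and
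\begin{equation}\label{gdot}
\e\,\partial_t(\rho*u)=\rho_0u-\nu*u.
\end{equation}

The function $\Psi(g)=\max_{w\in V}\{(g,w)-\Phi(w)\}$ is convex and locally Lipschitz on $H$, and $M(g)\subset\partial\Psi(g)$. If $g$ and $\Psi\circ g$ are differentiable at $t$, then
\begin{equation}\label{chain}
\frac d{dt}\Psi(g(t))=(p,\dot g(t))\qquad\text{for every }p\in\partial\Psi(g(t)),
\end{equation}
because $\tau\mapsto\Psi(g(\tau))-(p,g(\tau))$ is minimal at $\tau=t$.

\begin{proof}[Proof of Theorem~\ref{t2}(i)]
Let $z_n=z_p$ for $t<0$ and $g_n=\rho*z_n$. For $j=0,1,\dots$ in turn, let $z_n$ be constant on $[j/n,(j+1)/n)$, equal to some element of $M(g_n(j/n))$. By Lemma~\ref{l:res}(i) and Gronwall's lemma, $z_n$ is bounded in $L^\infty(0,T;V)$ for each integer $T$. The $g_n$ are then equi-Lipschitz on $[0,T]$.

Along a subsequence, $z_n\to z$ weakly-$*$ in each of these spaces. Extend $z$ by $z_p$ and put $g=\rho*z$. Point evaluation is continuous on $V$, so $z_n(s,\cdot)\to z(s,\cdot)$ weakly-$*$ for each $s$. Consequently $g_n\to g$ and $\nu*z_n\to\nu*z$, pointwise and boundedly. For $h\in H$ and $t_n=\lfloor nt\rfloor/n$,
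$$\Psi(h)\ge\Psi(g_n(t_n))+(z_n(t),h-g_n(t_n)).$$
Integrate over arbitrary time intervals and let $n\to\infty$, with $h$ in a countable dense set. This shows that $z(t)\in\partial\Psi(g(t))$ for a.e.\ $t$.

Taking instead $h=g_n(t_n+1/n)$ and summing over the steps, we get
$$\e\bigl(\Psi(g_n(T))-\Psi(g(0))\bigr)\ge\e\int_0^T(z_n,\dot g_n)\,dt=\int_0^T\bigl(|z_n|_0^2-(z_n,\nu*z_n)\bigr)dt.$$
By \eqref{chain}, $z$ and $g$ satisfy the same relation with equality. Therefore $\limsup\int_0^T|z_n|_0^2\le\int_0^T|z|_0^2$, and $z_n\to z$ strongly in $L^2(0,T;H)$. Along a further subsequence $z_n(t)\to z(t)$ in $H$ for a.e.\ $t$. Lemma~\ref{l:res}(i) gives $z(t)\in M(g(t))$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(ii)]
\textbf{Step 1.} \emph{Convergence in time average.} By \eqref{E1},
$$\e\min\cE_t=-\Psi(g(t))+\frac12\int_I\rho*z^2(t)\,ds+\e L.$$
This function is locally Lipschitz. By \eqref{gdot} and \eqref{chain},
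\begin{equation}\label{diss}
\frac d{dt}\min\cE_t=-\frac{\mathcal D(t)}{2\e^2}\quad\text{a.e.},\qquad \mathcal D(t)=\int_I\intrp\nu\,|z(t)-z(t-\e a)|^2\,da\,ds.
\end{equation}
So $\mathcal D\in L^1(0,\infty)$. By \eqref{gdot} and Cauchy--Schwarz, $\|\dot g\|^2\le C\mathcal D$. By \eqref{E2}, both $E(z)$ and $\|z-\bar z\|$ are essentially bounded. Thus \eqref{ha} holds and $z\in L^\infty(0,\infty;V)$.

For a.e.\ $s$, the set of $\tau\in\R$ such that $\intrp|z(s,t)-z(s,t-\tau)|^2dt<\infty$ is an additive group. It contains $\e a$ for a.e.\ $a$ with $\nu(s,a)>0$, so it has positive measure. By Steinhaus' theorem it equals $\R$. Dominated convergence in $s$ now gives \eqref{hb}, and Lemma~\ref{l:long} provides $Z$ satisfying \eqref{mean}.

For $p\in H$ write $\tilde p=p-Z$. Then \eqref{gdot} becomes
\begin{equation}\label{gxi}
\e\dot g=\rho_0(\tilde z+\xi),\qquad\xi=-\rho_0^{-1}\,\nu*\tilde z.
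\end{equation}
We claim that $\xi(t)\to0$ in $H$. Let $\nu_R=\min(\nu,R)\mathbf 1_{\{a<R\}}$. Then $\nu_R*\tilde z(t)\to0$ by \eqref{mean}. The remainder is bounded by $C\|\intrp(\nu-\nu_R)\,da\|$, which tends to $0$ as $R\to\infty$. This proves the claim.

\smallskip
\textbf{Step 2.} \emph{Analysis of an excursion.} Call $t$ regular if $z(t)\in M(g(t))$, the functions $g$ and $\Psi\circ g$ are differentiable at $t$, and \eqref{gxi} holds at $t$. Almost every $t>0$ is regular. By the compactness in Lemma~\ref{l:res}(i), it suffices to show that $|\tilde z(t)|_0\to0$ along regular times.

Suppose instead that $|\tilde z(t_0)|_0\ge3\gamma>0$ for arbitrarily large regular times $t_0$. Fix an integer $N\ge2$. Take such a $t_0$ so large that
$$\delta:=\sup_{t\ge t_0}|\xi(t)|_0<\frac\gamma{2\sqrt N}.$$
Let $p\in M(g(t_0))$ and $\zeta=\tilde z(t_0)+\xi(t_0)$. By \eqref{chain}, $[\tilde p,\zeta]=[\tilde z(t_0),\zeta]\ge|\zeta|_0^2-\delta|\zeta|_0$. Hence $|\tilde p|_0\ge3\gamma-2\delta>2\gamma$.

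For $1\le j\le N$, let $\eta_j=\gamma(1+j/N)^{1/2}$. Let $t_j$ be the first time $t\ge t_0$ at which $M(g(t))$ contains a point $p$ with $|\tilde p|_0\le\eta_j$. Such times exist by \eqref{mean}, and they form a closed set by Lemma~\ref{l:res}(i). By the previous paragraph, $t_j>t_0$.

Let $p_j$ be any such point at time $t_j$, and let $t_0\le t<t_j$. By \eqref{chain} and convexity,
$$\int_t^{t_j}(z,\dot g)\,d\tau=\Psi(g(t_j))-\Psi(g(t))\le\int_t^{t_j}(p_j,\dot g)\,d\tau,$$
that is, $\int_t^{t_j}[z-p_j,\tilde z+\xi]\,d\tau\le0$. Now $2[z-p_j,\tilde z]=|\tilde z|_0^2-|\tilde p_j|_0^2+|z-p_j|_0^2$, and $|\tilde z|_0>\eta_j$ a.e.\ on $(t_0,t_j)$. If $m^2$ is the mean value of $|z-p_j|_0^2$ over $(t,t_j)$, with $m\ge0$, we obtain $\eta_j^2-|\tilde p_j|_0^2+m^2\le2\delta m$. Therefore
\begin{equation}\label{exc}
m\le2\delta,\qquad\eta_j^2-\delta^2\le|\tilde p_j|_0^2\le\eta_j^2.
\end{equation}
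This holds for every choice of $p_j$, and $\delta^2<\gamma^2/N$. It follows that $t_N<t_{N-1}<\dots<t_1$.

\smallskip
\textbf{Step 3.} \emph{Conclusion.} Let $i>j$. By \eqref{gxi} and \eqref{exc} with $t=t_i$,
$$\e\,\frac{g(t_j)-g(t_i)}{t_j-t_i}=\rho_0(\tilde p_j+\zeta_{ij}),\qquad|\zeta_{ij}|_0\le3\delta.$$
The monotonicity of $\partial\Psi$ gives $[p_j-p_i,\tilde p_j+\zeta_{ij}]\ge0$. Consequently
$$|p_i-p_j|_0^2+6\delta|p_i-p_j|_0\ge|\tilde p_i|_0^2-|\tilde p_j|_0^2\ge\frac{\gamma^2}N-\delta^2.$$
Let $t_0\to\infty$ with $N$ fixed. Then $\delta\to0$ and $g(t_j)\to\mu Z$. By Lemma~\ref{l:res}(i), we obtain $N$ points of $M(\mu Z)$ whose mutual distances in $|\cdot|_0$ are at least $\gamma N^{-1/2}$. For large $N$, this contradicts Lemma~\ref{l:pack}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}(iii)]
The case $\e<\e_*$ is Theorem~\ref{t1}(i). When $z_p=0$, the problem is invariant under $z\mapsto-z$, so it is enough to find a nonzero variational solution. If $\e>\e_*$, then $Q(v_*)<0$ and $0\notin M(0)$. The solution from (i) is then nonzero.

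Let $\e=\e_*$, so that $Q\ge0$ and $Q(v_*)=0$. For $\sigma\in(0,1)$, let $z$ be a variational solution with past $z_p\equiv\sigma v_*$. Put $\Lambda(t)=\int_0^t\|z\|^2d\tau$, and let $t\le\e a_0$. The constants below do not depend on $\sigma$. We have $\|z(t)\|_V\le C$ and $\|g(t)\|^2\le C(\sigma^2+t\Lambda(t))$.

As $g(0)=\sigma\mu v_*$, maximizing over multiples of $v_*$ gives $\Psi(g(0))\ge c\sigma^{4/3}$. By \eqref{a0}, $\int_0^{a_0}\nu\,da\le\rho_0-c$. Young's convolution inequality, for each $s$, thus yields
$$\e\bigl(\Psi(g(t))-\Psi(g(0))\bigr)=\int_0^t(\rho_0z-\nu*z,z)\,d\tau\ge c\Lambda(t)-C\sigma\Lambda(t)^{1/2}.$$

We now bound $\Psi(g(t))$ from above. By \eqref{semi} and compactness, $Q$ is coercive on the $V$-orthogonal complement of its null space. Testing $D\Phi(z)=g$ with the projection of $z$ on this complement gives $Q(z)\le C(\|g\|+\|z\|_V^3)^2$. Testing with $z$ gives $(g,z)=Q(z)+4\e\int_Iz'^4$, and hence $\|z\|_V\le C(\|z\|+\|g\|)$. So
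$$\Psi(g)=\tfrac12Q(z)+3\e\int_Iz'^4ds\le C(\|g\|^2+\|z\|^4).$$
Altogether, $c(\sigma^{4/3}+\Lambda)\le C(\sigma^2+t\Lambda+\dot\Lambda^2)$. On a fixed small interval $(0,t_1)$, and for small $\sigma$, we deduce $\dot\Lambda\ge c(\sigma^{4/3}+\Lambda)^{1/2}$. Hence $\Lambda(t)\ge ct^2$ there.

Let $\sigma\to0$. As in the proof of (i), a subsequence of these solutions converges weakly-$*$ on bounded intervals, and $g(t)$ converges in $H$ for each $t$. By continuity of $J$, $z(t)=Jg(t)$ converges in $V$. The limit is a variational solution with $z_p=0$, and it satisfies $\Lambda(t_1)>0$.
\end{proof}

\section{Linear estimates}\label{s:lin}

Let $\e\le1$, and let $h,G:[0,T]\to H$ be bounded and measurable. By the Lax--Milgram theorem and the iteration of Section~\ref{s:ex}, there is a unique bounded measurable $u:[0,T]\to V$, extended by $0$ for $t<0$, such that
\begin{equation}\label{lin}
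(\cL u,\psi)+(u'',\psi'')=(h,\psi)+(G,\psi'),\qquad\psi\in V,\ t\in[0,T].
\end{equation}
For a $1$-Lipschitz function $\chi(t)$, the commutator $\cC_\chi u=\cL(\chi u)-\chi\cL u$ satisfies
\begin{equation}\label{comm}
\cC_\chi u(t)=\intrp\rho\,\frac{\chi(t)-\chi(t-\e a)}\e\,u(t-\e a)\,da,\qquad\|\cC_\chi u(t)\|\le\intrp a\bar\rho(a)\|u(t-\e a)\|\,da.
\end{equation}

\begin{lem}\label{l:lin}
The following estimates hold with constants independent of $\e$.

(i) Let $G=0$, and let $v$ be as in Lemma~\ref{l:mult}(ii). Then, with $C_T$ nondecreasing in $T$,
\begin{gather}
\|v\|_{L^\infty(0,T;V)}+\|\dot v\|_{L^2(0,T;H)}+\e^{1/2}\|\dot v\|_{L^2(0,T;V)}\le C_T\|h\|_{L^2(0,T;H)},\label{lin1}\\
\sup_{[0,T]}\|u\|_V\le C_T\|h\|_{Y(0,T)}.\label{lin2}
\end{gather}

(ii) If $h=0$ and $\e\le T\le1$, then $\sup_{[0,T]}\|u\|_V\le CT^{1/4}\sup_{[0,T]}\|G\|$.
\end{lem}

\begin{proof}
(i) Taking $\psi=\dot v$ and using \eqref{mult}, we get
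$$c_0\int_0^t\|\dot v\|^2+\frac12\|v''(t)\|^2+\theta\e\int_0^t\|\dot v''\|^2\le\int_0^t(h,\dot v),$$
which gives \eqref{lin1}. The difference $y=u-v$ satisfies
$$(\mu y,\psi)+\e(y'',\psi'')=(\rho*u-\mu v+\e h,\psi)-\e(v'',\psi'').$$
With $\psi=y$ and \eqref{mult}, we find
$\|y(t)\|_V\le C\bigl(\|\dot v\|_{L^2(0,t;H)}+\e^{1/2}\|h(t)\|+\|v''(t)\|\bigr)$. This proves \eqref{lin2}.

(ii) Assume $\sup\|G\|\le1$. We first show that, on an interval $[0,d]$ with $\e\le d\le2$,
\begin{equation}\label{crude}
\|u\|_{Y(0,d)}+\e\sup_{[0,d]}\|u\|_V\le Cd^{5/4}.
\end{equation}
Let $B^2=\int_0^d(d^{-1}\|u\|^2+\|u''\|^2)dt$. Taking $\psi=u$, and using Lemma~\ref{l:mult}(i) and interpolation, we obtain
$$B^2\le Cd^{1/2}\|u'\|_{L^2(0,d;H)}\le Cd^{3/4}B.$$
So $\|u\|_{L^2(0,d;H)}\le Cd^{5/4}$. At a fixed time put $n^2=\|u\|^2+\e\|u''\|^2$, so that $\|u'\|\le C\e^{-1/4}n$. From $(\mu u,u)+\e\|u''\|^2=(\rho*u,u)+\e(G,u')$ and \eqref{CS}, we get $n\le C(\e^{-1/2}d^{5/4}+\e^{3/4})$. This proves \eqref{crude}.

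Now fix $t\le T$, extend $G$ by $0$ to negative times, and let $d_j=2^j\e$. Split $G$ into its restrictions $G_0$ to $(t-d_0,t]$ and $G_j$ to $(t-d_j,t-d_{j-1}]$ for $j\ge1$. Only indices with $d_j\le2T$ occur. Let $u_j$ be the corresponding solutions. By \eqref{crude} and translation invariance,
$$\|u_0(t)\|_V\le Cd_0^{1/4},\qquad\|u_j\|_{Y(t-d_j,t)}\le Cd_j^{5/4}.$$
For $j\ge1$ take $\chi(\tau)=(\tau-t+d_{j-1})_+$. Since $\chi G_j=0$, the function $\chi u_j$ solves \eqref{lin} with $h=\cC_\chi u_j$ and $G=0$. By \eqref{lin2} and \eqref{comm}, $d_{j-1}\|u_j(t)\|_V\le Cd_j^{5/4}$. Summing over $j$, we obtain $\|u(t)\|_V\le C\sum_jd_j^{1/4}\le CT^{1/4}$.
\end{proof}

\section{Convergence when $\e$ goes to $0$ (proof of Theorem~\ref{t3}(i))}\label{s:rate}

We assume \eqref{P1} and write $\omega=\omega(\e)$. Constants may depend on $z_p$, but not on $\e$ or $t$. Take $\phi=z_p(0)$ in \eqref{f}. Then
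\begin{equation}\label{fb}
\|f(t)\|\le C\bar f(t),\qquad\bar f(t):=\frac1\e\int_{t/\e}^\infty\bar\rho(a)\min(1,\e a)\,da,\qquad\intrp\bar f\,dt=\omega.
\end{equation}
The function $\bar f$ is nonincreasing and bounded by $\int a\bar\rho$. So $\bar f(t)\le\omega/t$ and $\intrp\bar f^2\le C\omega$. Hence $K\le C$ in \eqref{en3}, and Lemma~\ref{l:long}(i) bounds $z_\e$ in $L^\infty(0,\infty;V)$ uniformly in $\e$. By \eqref{om}, it is therefore enough to prove the estimates of Theorem~\ref{t3} for small $\e$.

Let $e=z_\e-z_0$ and $y=\dot z_0$, both extended by $0$ for $t<0$. Subtracting the equations and using \eqref{conv}, we get, for $t>0$ and $\psi\in V$,
\begin{equation}\label{err}
(\cL e,\psi)+(e'',\psi'')=(f+r,\psi)-(qe',\psi'),
\end{equation}
where
$$r=\mu_1y-\varphi*y,\qquad q=\int_0^1F''(z_0'+\sigma e')\,d\sigma,\qquad|q|\le C.$$
We measure the error by the nondecreasing function
$$N(t)=\omega+\sup_{\tau\le t}\|e\|_{L^2(\tau-1,\tau;H)}.$$

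\begin{lem}\label{l:resid}
Let $R(t)=\int_0^tr\,d\tau$. Then
$$\|f+r\|_{L^2(0,\infty;H)}\le C,\qquad\|R\|_{L^2(0,T;H)}\le C_T\omega,\qquad\|\chi_0(f+r)\|_{Y(0,\infty)}\le C\omega.$$
\end{lem}

\begin{lem}\label{l:smooth}
For small $\e$ and all $t>0$, we have $\chi_0(t)\|e(t)\|_V\le CN(t)$.
\end{lem}

\begin{proof}[Proof of Lemma~\ref{l:resid}]
The bounds for $f$ follow from \eqref{fb}, and the $L^2$ bound for $r$ from \eqref{reg0}. Extend $z_0$ by $\phi$ for $t<0$. Then
$$R(t)=\intrp\varphi\,\bigl(z_0(t)-z_0(t-\e a)\bigr)da,\qquad\|z_0-z_0(\cdot-\tau)\|_{L^2(0,T;H)}\le C_T\min(1,\tau).$$
With \eqref{om}, this gives the bound for $R$.

By \eqref{reg0}, $\hat y=\chi_0y$ belongs to $H^1(\R;H)$; it vanishes at $0$ because $y\in L^2$. We write
\begin{equation}\label{rsplit}
\chi_0r(t)=\intrp\varphi\,\bigl(\hat y(t)-\hat y(t-\e a)\bigr)da-\intrp\varphi\,\bigl(\chi_0(t)-\chi_0(t-\e a)\bigr)y(t-\e a)\,da.
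\end{equation}
By Minkowski's inequality, both terms are bounded in $L^2(\R;H)$ by $C\int\bar\varphi\min(1,\e a)\,da\le C\omega$. At each $t$, the first term has norm at most $C\int\bar\varphi\min(1,\e a)^{1/2}da\le C\omega^{1/2}$. By \eqref{CS} and $a\bar\varphi(a)\le C$, the second has norm at most
$$C\e^{-1/2}\Bigl(\intrp\bar\varphi^2\min(1,\e a)^2da\Bigr)^{1/2}\le C\omega^{1/2}.$$
Since $(\e\omega)^{1/2}\le C\omega$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:smooth}]
By \eqref{en3} and \eqref{reg0}, $\|e(t)-e(t')\|^2\le C(|t-t'|+\e)$ for all $t,t'\in\R$. Averaging over $t'\in(t-d,t)$ gives
\begin{equation}\label{avg}
\|e(t)\|\le d^{-1/2}N(t)+Cd^{1/2},\qquad\e\le d\le1.
\end{equation}
The choice $d=\e$ shows that $\e^{1/2}\sup_{\tau\le t}\|e(\tau)\|\le CN(t)$.

Let $\delta\in[\e,1]$, $t_1=(t-\delta)_+$ and $\chi(\tau)=(\tau-t_1)_+$. On $[t_1,t]$ we have $\chi\le\chi_0$, and $u=\chi e$ solves \eqref{lin} with
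$$h=\chi(f+r)+\cC_\chi e,\qquad G=-qu'.$$
By Lemma~\ref{l:resid} and \eqref{comm}, $\|h\|_{Y(t_1,t)}\le CN(t)$. We apply Lemma~\ref{l:lin}, extending the data by $0$ to $[t_1,t_1+\delta]$ if needed, and obtain
$$\sup_{[t_1,t]}\|u\|_V\le CN(t)+C_2\delta^{1/4}\sup_{[t_1,t]}\|u\|_V.$$
Fix $\delta$ with $C_2\delta^{1/4}\le1/2$. Since $\chi(t)\ge\delta\chi_0(t)$, the claim follows for all $\e\le\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3}(i)]
\textbf{Step 1.} \emph{The error estimates.} Fix $t\le T$ and put $S=\|e\|_{L^2(0,t;H)}$. Let $u=v+\theta\e\dot v$ solve \eqref{lin} on $[0,t]$ with $h(\tau)=e(t-\tau)$ and $G=0$. Test this equation with $e(t-\tau)$, and test \eqref{err} with $u(t-\tau)$. By Fubini's theorem the integrated left sides coincide. Hence
$$S^2=\int_0^t\Bigl\{\bigl((f+r)(\tau),u(t-\tau)\bigr)-\bigl(qe'(\tau),u'(t-\tau)\bigr)\Bigr\}d\tau.$$
Insert $u=v+\theta\e\dot v$, and note that $\int_0^t(r(\tau),v(t-\tau))d\tau=\int_0^t(R(\tau),\dot v(t-\tau))d\tau$. By \eqref{lin1}, with all norms taken in $L^p(0,t;H)$,
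$$S\le C_T\bigl(\|f\|_{L^1}+\|R\|_{L^2}+\e\|f+r\|_{L^2}+\|e'\|_{L^1}+\e^{1/2}\|e'\|_{L^2}\bigr).$$
The first three terms are at most $C_T\omega$. Since $e$ is bounded in $V$, interpolation gives $\|e'\|_{L^2}\le C_TS^{1/2}$. By interpolation, Lemma~\ref{l:smooth} and H\"older's inequality,
$$\|e'\|_{L^1}\le C_T\int_0^t\|e\|^{1/2}\Bigl(\frac{N(\tau)}\tau\Bigr)^{1/2}d\tau\le C_TS^{1/2}\Bigl(\int_0^t\frac{N(\tau)^{2/3}}{\tau^{2/3}}\,d\tau\Bigr)^{3/4}.$$
We absorb the factors $S^{1/2}$ by Young's inequality, and use $N(t)\le\omega+S$. This gives
$$N(t)^{2/3}\le(\omega+S)^{2/3}\le C_T\,\omega^{2/3}+C_T\int_0^tN(\tau)^{2/3}\tau^{-2/3}d\tau.$$
As $\tau^{-2/3}$ is integrable, Gronwall's lemma yields $N(t)\le C_T\omega$, and then $S\le C_T\omega$. The two pointwise estimates follow from Lemma~\ref{l:smooth} and from \eqref{avg} with $d=\omega+\e$.

\smallskip
\textbf{Step 2.} \emph{Convergence in $V$ up to $t=0$.} By Step 1 and the continuity of $z_0$, it remains to show that $z_{\e_n}(t_n)\to\phi$ in $V$ whenever $\e_n\to0$ and $t_n\to0$. Let $w_n$ be the corresponding functions from \eqref{f}. By \eqref{en1} and \eqref{en3}, both $w_n(t_n)$ and $z_{\e_n}(t_n)$ tend to $\phi$ in $H$, and weakly in $V$.

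The right side of \eqref{en1} tends to $E(\phi)$. Lower semicontinuity then forces $E(w_n(t_n))\to E(\phi)$ and $\int_0^{t_n}\|\dot w_n\|^2\to0$. By \eqref{en2}, $\limsup E(z_{\e_n}(t_n))\le E(\phi)$. We conclude with \eqref{strong}.
\end{proof}

\section{Stability of affine steady states (proof of Theorems~\ref{t3}(ii), \ref{t1}(iv) and \ref{t2}(iv))}\label{s:stab}

By the symmetry $z\mapsto-z$, we only consider the slope $+1$.

\begin{proof}[Proof of Theorem~\ref{t3}(ii)]
We keep the notation of Section~\ref{s:rate}. Choose $T_0\ge1$ such that $\|z_0'(t)-1\|_\infty\le1/8$ for $t\ge T_0$. Note that $F$ is convex on $[3/4,\infty)$. Let $b(t)$ be the mean value of $z_0(t)-s$ over $I$. For $t\ge T_0$,
$$E(z_0)\le\langle Az_0,z_0-s-b\rangle\le C\|\dot z_0\|\,\|z_0'-1\|\le C\|\dot z_0\|E(z_0)^{1/2}.$$
So $\frac d{dt}E(z_0)\le-cE(z_0)$. Applying \eqref{reg0} from the initial time $\tau-2$, we see that $\|y\|_{H^1(\tau-1,\tau;H)}$ decays exponentially in $\tau$. Hence $y$, $\hat y$ and $\partial_t\hat y$ are finite in the translation invariant norm
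$$\|h\|_W=\int_\R\|h\|_{L^2(\tau-1,\tau;H)}\,d\tau.$$
By \eqref{rsplit} and \eqref{om}, $\|\chi_0r\|_W\le C\omega$.

Let $\chi=\chi_0(\cdot-T_0)$. Then $u=\chi e$ solves \eqref{lin} with $h=\chi(f+r)+\cC_\chi e$ and $G=-qu'$. Since $\bar f$ is nonincreasing, $\|\chi f\|_W\le C(\bar f(1)+\omega)\le C\omega$. By \eqref{comm}, $\cC_\chi e$ involves only the values of $e$ on $(0,T_0+1)$. So part (i) gives $\|\cC_\chi e\|_W\le C\omega$. Thus $\|h\|_W\le C\omega$.

Let $T^*$ be the supremum of the times $t\ge T_0$ such that $\|e'\|_\infty\le1/8$ on $[T_0,t]$. By part (i), $T^*>T_0$ for small $\e$. On $[T_0,T^*)$ we have $q\ge0$. Put $U(t)=\sup_{\tau\le t}\|u\|_{L^2(\tau-1,\tau;H)}$. Testing with $u$ and using Lemma~\ref{l:mult}(i), we get, for $t<T^*$,
$$U(t)^2\le C\sup_{[0,t]}P_u\le C\int_0^t\|h\|\|u\|\,d\tau\le C\|h\|_W\,U(t).$$
Together with part (i) on $(0,T_0+1)$, this gives $N(t)\le C\omega$ for $t<T^*$, with $C$ independent of $T^*$. By Lemma~\ref{l:smooth}, $\|e\|_V\le C\omega$ on $[T_0,T^*)$. For small $\e$, continuity then forces $T^*=\infty$, and Lemma~\ref{l:smooth} proves \eqref{unif}. Finally $Z_\e'\ge3/4$, so $Z_\e'\equiv1$ by \eqref{pos}.
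\end{proof}

\begin{proof}[Proof of Theorems~\ref{t1}(iv) and \ref{t2}(iv)]
By compactness, there is $\eta>0$ such that $E(w)\le\eta$ implies $|w'|\ge1/2$ on $I$. Suppose that $Z=Z_{\bar\e}$ satisfies $Z'\equiv1$, so that $E(Z)=0$. Let $B=1+\sup_{t\in\R}\|z_{\bar\e}(t)-Z\|$.

Given $\delta,R>0$, choose $t_0>R$ such that $\|z_{\bar\e}-Z\|_V<\delta$ on $[t_0-R,t_0]$. By Theorem~\ref{t1}(ii), for $\e$ near $\bar\e$ the same holds for $z_\e$, and $\|z_\e-Z\|\le B$ on $(-\infty,t_0]$.

If $\e\le\e_0$, apply Proposition~\ref{p:en} to $z_\e(t_0+\cdot)$ with $\phi=Z$. We obtain
$$\sup_{t\ge t_0}E(z_\e(t))\le C\|f\|^2_{Y(0,\infty)},\qquad\e\|f(t)\|\le\delta\,\bar\varphi(t/\e)+B\,\bar\varphi((t+R)/\e).$$
If \eqref{M} holds and $\e<\e_*$, use \eqref{diss} instead:
$$\sup_{t\ge t_0}E(z_\e(t))\le\cE_{t_0}(Z)\le\frac1{2\e}\bigl(\delta^2\bar\varphi(0)+B^2\bar\varphi(R/\e)\bigr).$$
In both cases the bound is at most $\eta$ for small $\delta$ and large $R$, uniformly for $\e$ near $\bar\e$. Also $z_\e'(t_0)>0$ for small $\delta$. By continuity in time, $z_\e'\ge1/2$ for all $t\ge t_0$. Hence $Z_\e'\equiv1$ by \eqref{pos}.
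\end{proof}

\section{Optimality (proof of Proposition~\ref{p:sharp})}\label{s:sharp}

(i) Let $\rho=\rho(a)\ge0$ be smooth, compactly supported, of mass $1$ and symmetric about $a=2\pi$. On $2\pi\e$-periodic functions, $z\mapsto\rho*z$ is symmetric, with Fourier multipliers $\hat\rho_k=\int\rho\cos(ka)\,da$. We have $\sup_{k\ne0}|\hat\rho_k|<1$. We take the support so small that $\hat\rho_1>1-\alpha$.

Let $X$ be the space of $z\in L^2_{loc}(\R;V)$ with $z'\in L^4_{loc}(\R;L^4(I))$ and $z(t+\pi\e)=-z(t)$. On $X$ consider
$$\mathcal J(z)=\int_0^{2\pi\e}\Bigl(\Phi(z)-\frac12(\rho*z,z)\Bigr)dt.$$
This functional is coercive, since elements of $X$ have no zero mode in time. It is weakly lower semicontinuous, since $\Phi$ is convex and $z\mapsto\rho*z$ is compact from $X$ to $L^2(0,2\pi\e;H)$. For small $\sigma>0$,
$$\mathcal J\bigl(\sigma v_*\cos(t/\e)\bigr)=\frac{\pi\e}2\sigma^2\Bigl(1-\frac\e{\e_*}-\hat\rho_1\Bigr)\|v_*\|^2+O(\sigma^4)<0.$$
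So $\mathcal J$ has a minimizer $z\ne0$. As $D\Phi$ is odd, $D\Phi(z)-\rho*z$ is antiperiodic. It annihilates $X$, so it vanishes. Thus $z=J(\rho*z)$, and $z\in W^{1,\infty}(\R;V)$ by \eqref{lip}. This is a solution with its own past as data. Being antiperiodic and nonzero, it is not stationary.

(ii) Pick $w\in M(0)$. Then $w\ne0$ and $-w\in M(0)$. The function $z(t)=\operatorname{sign}(\sin(2\pi t/\e))\,w$ satisfies $\rho*z\equiv0$, so it is a variational solution.

(iii) Take $z_p(s,t)=s+\min(1,|t|)$. Then $z_0\equiv s$. By Theorem~\ref{t1}(iii) and \eqref{om},
$$(Z_\e-s,\mu_1)=L\intrp\bar\varphi(a)\min(1,\e a)\,da\ge\frac L2\,\omega(\e).$$

(iv) Take $z_p(s,t)=s\min(1,|t|)$, so that $z_0\equiv0$. The past contributes $\exp(-t/\e)\,\sigma s$ to $g(t)$, where $\sigma=\intrp\exp(-a)\min(1,\e a)\,da\in(0,1)$. For $t\ge0$, $z_\e$ therefore coincides with the solution whose past is constantly $\sigma s$. By \eqref{diss}, $E(Z_\e)\le E(\sigma s)<E(0)$, so $Z_\e'\not\equiv0$. As $Z_\e'$ ranges over a finite set, the claim follows.\qed

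\appendix
\section{Proof of Proposition~\ref{p:lim}}

Uniqueness follows from \eqref{semi} and Gronwall's lemma. For existence, take increasing finite dimensional spaces $V_n\subset V$ which contain $1$ and $\phi$ and have dense union. Let $z_n$ be the Galerkin solution with $z_n(0)=\phi$, and put $y=\dot z_n$. Then $(\mu_1,z_n)$ is constant, and
$$E(z_n(t))+\int_0^t(\mu_1y,y)\,d\tau=E(\phi).$$
So $z_n$ is global and bounded in $V$, and $\|z_n'\|_\infty$ is bounded in terms of an upper bound for $E(\phi)$. Differentiating in time, we get, for $\psi\in V_n$,
$$(\mu_1\dot y,\psi)+B_t(y,\psi)=0,\qquad B_t(y,\psi)=(y'',\psi'')+(F''(z_n')y',\psi').$$
Here $\frac12\|y\|_V^2-\lambda\|y\|^2\le B_t(y,y)\le C\|y\|_V^2$. The choice $\psi=\chi_0y$ gives
$$\sup_{t>0}\chi_0\|y\|^2+\intrp\chi_0\|y\|_V^2\,dt\le C\intrp\|y\|^2dt\le CE(\phi).$$
Next take $\psi=\chi_0^2\dot y$. Since $\int_I|y'|^3\le C\|y\|\|y\|_V^2$ and $\chi_0\|y\|\le C$,
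$$\chi_0^2(\mu_1\dot y,\dot y)+\frac12\frac d{dt}\bigl(\chi_0^2B_t(y,y)\bigr)=\chi_0\dot\chi_0B_t(y,y)+12\chi_0^2\int_Iz_n'y'^3ds\le C\chi_0\|y\|_V^2.$$
Hence $\intrp\chi_0^2\|\dot y\|^2dt\le CE(\phi)$.

By Ascoli's theorem, a subsequence of $z_n$ converges in $C([0,T];C^1(\bar I))$ for every $T$. The limit $z_0$ solves \eqref{lim} and inherits the above bounds, including \eqref{reg0} and $E(z_0(t))\le E(\phi)$. In particular $z_0\in H^1_{loc}((0,\infty);V)$, which gives continuity in $V$ and the energy identity for $t>0$. Continuity at $t=0$ follows from \eqref{strong}.\qed

\begin{thebibliography}{10}

\bibitem{AM} S.~Allouch and V.~Mili\v{s}i\'c, Friction mediated by transient elastic linkages: asymptotic expansions and fat tails, arXiv:2209.14666.

\bibitem{BMP} T.~M.~Bald\'e, V.~Mili\v{s}i\'c and S.~Plunder, A new comparison principle for discrete Volterra equations with an application to convex sweeping processes with infinite delays, arXiv:2603.20089.

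\bibitem{BCC} A.~Bressan, A.~Cellina and G.~Colombo, Upper semicontinuous differential inclusions without convexity, \emph{Proc. Amer. Math. Soc.} 106 (1989), 771--775.

\bibitem{LR} M.~Luskin and R.~Rannacher, On the smoothing property of the Galerkin method for parabolic equations, \emph{SIAM J. Numer. Anal.} 19 (1982), 93--113.

\bibitem{Mi} V.~Mili\v{s}i\'c, From delayed minimization to the harmonic map heat equation, arXiv:1902.04821.

\bibitem{MO1} V.~Mili\v{s}i\'c and D.~Oelz, On the asymptotic regime of a model for friction mediated by transient elastic linkages, \emph{J. Math. Pures Appl.} 96 (2011), 484--501.

\bibitem{MO2} V.~Mili\v{s}i\'c and D.~Oelz, Space dependent adhesion forces mediated by transient elastic linkages: new convergence and global existence results, arXiv:1706.02650.

\bibitem{MS} V.~Mili\v{s}i\'c and Ph.~Souplet, From transient elastic linkages to friction: a complete study of a penalized fourth order equation with delay, arXiv:2401.01139.

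\bibitem{OS} D.~Oelz and C.~Schmeiser, Derivation of a model for symmetric lamellipodia with instantaneous cross-link turnover, \emph{Arch. Ration. Mech. Anal.} 198 (2010), 963--980.

\bibitem{ZF} G.~Zames and P.~L.~Falb, Stability conditions for systems with monotone and slope-restricted nonlinearities, \emph{SIAM J. Control} 6 (1968), 89--108.

\end{thebibliography}
\end{document}
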